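\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=4pt}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\tr}{tr}
\newcommand{\del}{\delta}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Rint}{\mathcal{R}^{\mathrm{int}}}
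\newcommand{\AM}{\mathsf{A}}
\newcommand{\FM}{\mathsf{F}}
\newcommand{\Z}{\mathbb{Z}}

\title[Uniform local models via the different]{Uniform local models of $p$-adic differential modules via the different}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Belvotagi's theorem that quasi-unipotent differential modules over the Robba ring, of bounded rank and highest ramification break, have bounded models on a common annulus. The proof lifts a single polynomial to characteristic zero and applies Hensel's lemma with a bound for the different. It also strengthens the theorem. If the highest break is at most $b$, then one can take inner radius $p^{-1/(2\lceil b\rceil+3)}$ and connection bound $\sqrt p$, whatever the rank and the coefficient field, and one basis serves at all radii. Every absolute Frobenius structure extends to the same model.
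\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
An overconvergent $F$-isocrystal on a curve determines, at each point at infinity, a differential module over a Robba ring. By the local monodromy theorem of Andr\'e \cite{And02}, Kedlaya \cite{Ked04}, and Mebkhout \cite{Meb02}, this module becomes unipotent on a cover lifted from a finite Galois extension $E$ of $k((t))$. Matsuda \cite{Mat02} classified such quasi-unipotent modules by Galois representations with a nilpotent operator. In particular, they have ramification breaks.

A module over the Robba ring is a germ, and it is natural to ask how far inwards the germ extends. Belvotagi \cite{Bel26} proved that quasi-unipotent modules of rank at most $r$ and highest break at most $b$ extend to an annulus depending only on $r,b,p$, with a uniformly bounded connection matrix in some basis on each circle, and that Frobenius structures extend as well. That work was motivated by a question of Grubb--Kedlaya--Upton on testing overconvergence along curves \cite[Question~10.2]{GKU22}.

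The apparent obstacle is that $r$ and $b$ do not bound the degree of $E$. In \cite{Bel26} it is met by a structure theorem, which places quasi-constant modules inside pushforwards of rank-one modules along covers of bounded degree. The proof then uses Pulita's normal forms \cite{Pul07}, carries estimates and an auxiliary Frobenius through wild and tame towers, descends the coefficients, and extends a projector by Dwork's trick.

Our observation is that the degree of $E$ does not matter. The width of the annulus over which $E$ lifts, together with its Galois action, is controlled by the different of $E$, and the different divides $t^{\lceil b\rceil+1}$. The model is then obtained by taking Galois invariants. None of the steps just listed is needed; in particular, we neither use nor reprove the structure theorem. Theorems~\ref{thm:A} and~\ref{thm:B} below contain the two uniformity theorems of \cite{Bel26}. Their constants are explicit and free of the rank, and they provide the global basis whose existence was left open in \cite[Remark~6.3.2]{Bel26}.

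The tools are known ones. Lifting an extension by Hensel's lemma, with a radius governed by twice the valuation of the different, is a technique from the theory of overconvergent $(\varphi,\Gamma)$-modules; see Colmez \cite[Section~6]{Col08}. Xiao \cite{Xia10} also lifts presentations of rings of integers, in order to compare conductors. Our basis comes from the usual division by leading terms, versions of which appear in \cite[Section~2]{Ked05b}, \cite[Section~1.1]{Xia10}, and \cite{CVV19}. From \cite{Bel26} we keep two ideas: working over the Witt vectors to remove the dependence on the coefficient field, and passing a connection bound to a submodule through an orthogonal basis. The proofs below quote only classical ramification theory and the foundational facts recalled next.

\subsection{Setup and notation}\label{subsec:setup}
The coefficient field $K$ is complete and discretely valued, of characteristic zero, with $|p|=p^{-1}$. Its residue field $k$ is perfect of characteristic $p$, so its valuation ring $\OO_K$ contains $W=W(k)$. For $0<\rho<1$, let $\mathscr A_\rho$ be the ring of Laurent series over $K$ converging on the annulus $\rho\le|t|<1$. The Robba ring is $\RR=\bigcup_\rho\mathscr A_\rho$, with the derivation $\del=t\,d/dt$. A \emph{differential module} over one of these rings is a finite free module with an operator $\nabla$ satisfying the Leibniz rule for $\del$.

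\paragraph{Covers.}
The series in $\RR$ with coefficients in $\OO_K$ form a henselian discrete valuation ring $\Rint$ with residue field $F=k((t))$ \cite[Proposition~3.5.5]{Ked05}. Let $E/F$ be a finite Galois extension with group $G$, and let $\ell$ be the residue field of $E$. Write $\Rint_E$ for the unramified extension of $\Rint$ with residue field $E$, and put
\[
 \RR_E=\RR\otimes_{\Rint}\Rint_E,\qquad M_E=M\otimes_\RR\RR_E
\]
for a differential module $M$ over $\RR$. The derivation $\del$ extends uniquely to the \'etale $\RR$-algebra $\RR_E$ and commutes with $G$. For a normal subgroup $H$ of $G$ one has $\RR_E^H=\RR_{E^H}$. The ring $\RR_E$ is itself a Robba ring, in a variable $u$, over the unramified extension $K'/K$ with residue field $\ell$ \cite[Remark~3.5.7]{Ked05}. By the chain rule, $\del$ is a unit multiple of $d/du$.

We call $M$ \emph{quasi-unipotent} if some $M_E$ is \emph{unipotent}, that is, a successive extension of trivial differential modules.

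\paragraph{Breaks.}
If $M_E$ is unipotent, then $G$ acts semilinearly on the $K'$-vector space
\begin{equation}\label{eq:V}
 V=\bigcup_{j\ge1}\ker(\nabla^j\colon M_E\to M_E).
\end{equation}
The \emph{highest break} $b(M)$ is the least $b\ge0$ such that the upper-numbering ramification groups $G^\nu$ act trivially on $V$ for all $\nu>b$; see Remark~\ref{rem:break}.

\paragraph{Circle norms.}
Put $|\sum a_jt^j|_\rho=\max_j|a_j|\rho^j$, and extend this norm to vectors and matrices by taking the largest entry. We shall work over the ring
\[
 \Lambda_\rho=\mathscr A_\rho\cap\Rint
 =\Bigl\{\sum_{j\in\Z}a_jt^j: a_j\in\OO_K,\ \lim_{j\to-\infty}|a_j|\rho^j=0\Bigr\}.
\]
Each coefficient $a_j$ is continuous for $|\cdot|_\rho$. Hence $\Lambda_\rho$ is complete for this norm, and $p\Lambda_\rho$ is closed in it.

\paragraph{Models.}
In the terminology of \cite{Bel26}, a \emph{model} of $M$ on $s\le|t|<1$ is a vector bundle with connection on this annulus whose base change to $\RR$ is $M$. The module $M$ is \emph{$(s,N)$-bounded} if it has such a model with, for every $\rho\in[s,1)$, a basis on the circle $|t|=\rho$ in which the matrix of $\nabla$ has norm at most $N$.

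\subsection{Main results}
Fix a real number $b\ge0$. Throughout the paper,
\begin{equation}\label{eq:constants}
 n=\lceil b\rceil+1,\qquad s=p^{-1/(2n+1)},\qquad\text{so that}\qquad |p|=s^{2n+1}.
\end{equation}

\begin{maintheorem}[Uniform models with a global basis]\label{thm:A}
Let $M$ be a quasi-unipotent differential module over $\RR$, of any rank $d$, with $b(M)\le b$. Then $M$ has a basis in which the matrix $\AM$ of $\nabla$ has entries in $\Lambda_s$ and satisfies
\[
 |\AM|_\rho\le\rho^{-n}<\sqrt p\qquad(s\le\rho<1).
\]
In particular, $M$ is $(s,\sqrt p)$-bounded over $K$, with the $\mathscr A_s$-span of this basis as a model.
\end{maintheorem}

An \emph{absolute Frobenius lift} is a map $\sigma(\sum a_jt^j)=\sum\sigma_K(a_j)t^{pj}$, where $\sigma_K$ is an isometric endomorphism of $K$ inducing the $p$th power map on $k$. Theorem~\ref{thm:A} does not assume that one exists. A \emph{Frobenius structure} on $M$ is a $\sigma$-semilinear map $\Phi\colon M\to M$ that takes bases to bases and satisfies $\nabla\Phi=p\Phi\nabla$. The local monodromy theorem says that its existence forces $M$ to be quasi-unipotent.

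\begin{maintheorem}[Extension of Frobenius structures]\label{thm:B}
In the basis constructed for Theorem~\ref{thm:A}, every Frobenius structure on $M$, for any absolute Frobenius lift, has its matrix in $\GL_d(\mathscr A_{s^{1/p}})$. It therefore extends to a horizontal isomorphism $\sigma^*\mathcal E\to\mathcal E$ over $s^{1/p}\le|t|<1$, where $\mathcal E$ is the model of Theorem~\ref{thm:A}.
\end{maintheorem}

\subsection{Strategy of proof}
There are four steps.
\begin{enumerate}
\item We write $M=(V\otimes_{K'}\RR_E)^G$ with an extension $E$ whose different divides $t^n$; see Section~\ref{sec:monodromy}.
\item We lift an equation for $\OO_E$ to $W[[t]]$. It defines a finite free $\Lambda_s$-algebra $B_s\subset\RR_E$, which is stable under $\del$ and $G$ because $|p|<s^{2n}$; see Section~\ref{sec:lifting}.
\item Division by leading terms gives an orthogonal basis of any submodule of $\Lambda_s^m$; see Section~\ref{sec:bases}.
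\item We apply this to $(V^\circ\otimes B_s)^G$, for a lattice $V^\circ\subset V$; see Section~\ref{sec:assembly}.
\end{enumerate}

\section{Monodromy and ramification}\label{sec:monodromy}
This section chooses the extension $E$ and turns the bound on the break into a bound on its different.

\subsection{Monodromy representations}
The first lemma is part of Matsuda's classification \cite{Mat02}, \cite[Section~4]{Ked05}. We include a proof of the form we need.

\begin{lemma}\label{lem:form}
If $M_E$ is unipotent, then the natural map $V\otimes_{K'}\RR_E\to M_E$ is an isomorphism.
\end{lemma}
\begin{proof}
Like $d/du$, the operator $\del$ on $\RR_E$ has kernel $K'$ and a cokernel of dimension one over $K'$. Moreover $1\notin\del\RR_E$: otherwise taking traces would put $[E:F]$ in $\del\RR$, whose elements have no constant term. So $\RR_E=K'\oplus\del\RR_E$, and $\del$ is bijective on the second summand.

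Call $V'$ a \emph{nilpotent form} of a differential module $M'$ over $\RR_E$ if $M'=V'\otimes_{K'}\RR_E$ and $\nabla$ restricts to a nilpotent endomorphism of $V'$. In that case
\[
 M'=V'\oplus(V'\otimes_{K'}\del\RR_E).
\]
On the second summand $\nabla=\nabla\otimes1+1\otimes\del$ is bijective, being the sum of a nilpotent map and a bijection that commute. Hence $V'=\bigcup_j\ker\nabla^j$ and $M'=V'+\nabla M'$. By the second equality, in any extension $0\to M'\to M''\to\RR_E\to0$ the element $1$ has a lift $e$ with $\nabla e\in V'$, and then $V'\oplus K'e$ is a nilpotent form of $M''$. By induction on the rank, $M_E$ has a nilpotent form. By the first equality, this form is $V$.
\end{proof}

\begin{remark}\label{rem:break}
Enlarging $E$ only extends the scalars of $V$, and the upper numbering passes to quotients \cite[IV, Proposition~14]{Ser79}. So $b(M)$ does not depend on $E$. If $M=\bigoplus_i\mathcal F_i\otimes U_i$ is Matsuda's decomposition, with $\mathcal F_i$ quasi-constant and $U_i\ne0$ unipotent, then $V$ is the sum over $i$ of $\rk U_i$ copies of the monodromy representation of $\mathcal F_i$. Thus $b(M)=\max_ib(\mathcal F_i)$, which is the definition used in \cite{Bel26}.
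\end{remark}

\subsection{The different}
Since $k$ is perfect, $\OO_E=k[[t]][\bar x]$ for some $\bar x$. If $\bar f$ is the minimal polynomial of $\bar x$, then $\bar f'(\bar x)$ generates the different of $E/F$ \cite[III, Section~6]{Ser79}.

\begin{lemma}\label{lem:different}
If $M$ is quasi-unipotent and $b(M)\le b$, then $E$ can be chosen so that $M_E$ is unipotent and $\bar f'(\bar x)$ divides $t^n$ in $\OO_E$.
\end{lemma}
\begin{proof}
Start with any $E$ for which $M_E$ is unipotent. The normal subgroup $H=\bigcup_{\nu>b}G^\nu$ acts trivially on $V$, and also on $K'$ because it lies in inertia. Taking $H$-invariants in Lemma~\ref{lem:form} gives $M_{E^H}=V\otimes_{K'}\RR_{E^H}$, which is unipotent. Replacing $E$ by $E^H$, we may assume that $G^\nu=1$ for all $\nu>b$.

Let $G_i$ be the lower-numbering groups, $\varphi$ the Herbrand function, and $c\ge0$ the least integer with $G_{c+1}=1$. Either $c=0$ or $G^{\varphi(c)}=G_c\ne1$, so $\varphi(c)\le b$. The formulas for the different and for $\varphi$ \cite[IV, Proposition~4 and Section~3]{Ser79} give
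\[
 \ord_E\bar f'(\bar x)=\sum_{i=0}^c(\#G_i-1)<\sum_{i=0}^c\#G_i
 =(1+\varphi(c))\,\#G_0\le n\ord_E t.\qedhere
\]
\end{proof}

\section{Effective lifting of the cover}\label{sec:lifting}
Fix $E$, $\bar x$, and $\bar f$ such that $\bar f'(\bar x)$ divides $t^n$. We show that the cover $\RR_E$, its derivation, and its Galois action are defined on $s\le|t|<1$.

\subsection{Lifting the equation}
Choose a monic lift $f\in W[[t]][X]$ of $\bar f$. The ring $\Rint[X]/(f)$ is unramified over $\Rint$ with residue field $E$, so we identify it with $\Rint_E$. Write $x$ for the class of $X$, and consider the subrings
\[
 B^+=W[[t]][x]\ \subset\ B_\rho=\Lambda_\rho[x]\ \subset\ \Rint_E\ \subset\ \RR_E=\RR[x].
\]
Each is free over its base ring on the powers $x^j$ with $0\le j<\deg f$, and $B^+/pB^+=\OO_E$. Give $B_\rho$ the norm $|\sum_jc_jx^j|_\rho=\max_j|c_j|_\rho$ defined by this basis, for which it is complete. Every element of $\OO_K[[t]][x]$ has norm at most one. This applies to all powers of $x$, so the norm is submultiplicative.

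\begin{lemma}[Hensel's lemma on an annulus]\label{lem:hensel}
Let $q\ge1$ be an integer and put $\rho=s^{1/q}$. Let $h\in W[[t]][X]$ and $y\in B^+$. Suppose that, modulo $p$, the element $h(y)$ vanishes and $h'(y)$ divides $t^{qn}$. Then $h'(y)$ has an inverse in $B_\rho$ of norm at most $s^{-n}$, and $h$ has a root in $y+pB_\rho$.
\end{lemma}
\begin{proof}
Put $D=h'(y)$ and write $Da=t^{qn}(1-pt^{-qn}c)$ with $a,c\in B^+$. We have $|t^{-qn}|_\rho=s^{-n}$ and $|pt^{-qn}c|_\rho\le s^{n+1}<1$, so the geometric series gives the first assertion.

Now write $h(y+Z)=h(y)+DZ+Z^2h_2(Z)$ with $h_2\in B^+[Z]$. Since $h(y)\in pB^+$ has norm at most $s^{2n+1}$, the map
\[
 z\longmapsto-D^{-1}\bigl(h(y)+z^2h_2(z)\bigr)
\]
preserves the closed set $\{z\in pB_\rho:|z|_\rho\le s^{n+1}\}$. Its Lipschitz constant there is at most $s^{-n}s^{n+1}=s<1$. It therefore has a fixed point $z$, and $h(y+z)=0$.
\end{proof}

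\subsection{Derivation, Galois action, and Frobenius}
Each of these three structures is determined by its effect on $x$, which Lemma~\ref{lem:hensel} controls.

\begin{proposition}\label{prop:cover}
The subring $B_s\subset\RR_E$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It contains $\OO_{K'}$, whose elements have norm at most one.
\item It is stable under $\del$, and $|\del\beta|_s\le s^{1-n}|\beta|_s$ for $\beta\in B_s$.
\item It is stable under $G$.
\item Every absolute Frobenius lift $\sigma$ extends to a ring endomorphism of $\RR_E$ such that $\sigma(B_s)\subseteq B_{s^{1/p}}$ and $\del\sigma=p\sigma\del$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The ring $B^+$ is finite over $W[[t]]$ with $B^+/pB^+=\OO_E$. It is thus a complete local ring with residue field $\ell$, and contains $W(\ell)$ as a $W$-subalgebra. So the field $K\otimes_WW(\ell)$ embeds in $\RR_E$. It is algebraic over $K$, hence killed by $\del$, and it equals $K'$ by comparison of degrees. Therefore $\OO_{K'}=\OO_K\otimes_WW(\ell)\subseteq\OO_K[[t]][x]$.

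(b) Differentiating $f(x)=0$ gives $f'(x)\,\del x\in tB^+$, since $\del$ maps $W[[t]]$ into $tW[[t]]$. Lemma~\ref{lem:hensel}, with $q=1$, $h=f$, and $y=x$, shows that $\del x\in B_s$ and $|\del x|_s\le s^{1-n}$. For $c\in\Lambda_s$ we have $\del c\in\Lambda_s$ and $|\del c|_s\le|c|_s$. As $s^{1-n}\ge1$, the claim follows from $\del(cx^j)=(\del c)x^j+jcx^{j-1}\del x$.

(c) Let $g\in G$, and let $y\in B^+$ lift $g(\bar x)$. Then $\bar f(g\bar x)=0$, and $\bar f'(g\bar x)=g(\bar f'(\bar x))$ divides $t^n$. By Lemma~\ref{lem:hensel} with $q=1$, the polynomial $f$ has a root in $B_s$ that reduces to $g(\bar x)$. Since $\bar f$ is separable, the only such root in $\Rint_E$ is $g(x)$. Hence $g(x)\in B_s$.

(d) The map $\sigma_K$ is continuous and preserves the set of Teichm\"uller representatives, so it preserves $W$. Let $h\in W[[t]][X]$ be obtained by applying $\sigma$ to the coefficients of $f$, and let $y=x^p$. Modulo $p$, the elements $h(y)$ and $h'(y)$ become $\bar f(\bar x)^p=0$ and $\bar f'(\bar x)^p$, and the latter divides $t^{pn}$. Lemma~\ref{lem:hensel} with $q=p$ gives a root of $h$ in $B_{s^{1/p}}$. Extend $\sigma$ to $\RR_E=\RR[X]/(f)$ by sending $x$ to this root. The required inclusion holds because $\sigma(\Lambda_s)\subseteq\Lambda_{s^{1/p}}$. Finally, $\del\sigma-p\sigma\del$ is a derivation along $\sigma$ that vanishes on $\RR$, so it vanishes on the \'etale extension $\RR_E$.
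\end{proof}

\section{Orthogonal bases on an annulus}\label{sec:bases}
To turn a bound for the operator $\nabla$ into a bound for its matrix, we need an orthogonal basis. We construct one over $\Lambda_s$, so that it is defined on the whole annulus.

\subsection{Leading terms}
Let $\epsilon_1,\ldots,\epsilon_m$ be the standard basis of $\Lambda_s^m$. A \emph{term} in \emph{position} $i$ is a vector $at^j\epsilon_i$ with $0\ne a\in\OO_K$ and $j\in\Z$. Its \emph{weight} is the triple
\[
 (|a|s^j,\,-j,\,i),
\]
and weights are ordered lexicographically. In the Laurent expansion of a nonzero $v\in\Lambda_s^m$ there is a unique term $\lt(v)$ of largest weight, and its norm is $|v|_s$. The weight and position of $v$ are by definition those of $\lt(v)$. For nonzero $v,w$, the ultrametric inequality applied to each coefficient gives three rules.
\begin{enumerate}[label=(\roman*)]
\item If $\lt(v)=\lt(w)$, then $v-w$ is zero or has smaller weight than $v$.
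\item If $w$ has smaller weight than $v$, then $v+w$ has the same weight as $v$.
\item If $0\ne c\in\Lambda_s$, then $cv$ has the same position as $v$, and $|cv|_s=|c|_s|v|_s$.
\end{enumerate}
For (iii), note that $\lt(c)\lt(v)$ has strictly larger weight than every other product of a term of $c$ with a term of $v$.

\subsection{Division}
\begin{proposition}\label{prop:basis}
Every $\Lambda_s$-submodule $P\subseteq\Lambda_s^m$ has a finite basis $(e_i)$ such that $s<|e_i|_s\le1$ and
\begin{equation}\label{eq:orthogonal}
 \Bigl|\sum_ic_ie_i\Bigr|_s=\max_i|c_i|_s|e_i|_s\qquad(c_i\in\Lambda_s).
\end{equation}
\end{proposition}
\begin{proof}
For each $i$ that is the position of a nonzero element of $P$, choose $e_i\in P$ with $\lt(e_i)=a_it^{j_i}\epsilon_i$ and $|a_i|$ as large as possible. This can be done because $K$ is discretely valued. Multiply $e_i$ by a power of the unit $t$ to arrange that $s<|e_i|_s\le1$. By (iii), the nonzero vectors among the $c_ie_i$ have distinct positions, hence distinct weights. So (ii) gives \eqref{eq:orthogonal}, and the $e_i$ are linearly independent.

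Let $v\in P$ have leading term $at^j\epsilon_i$. By the choice of $e_i$, the monomial $\mu=(a/a_i)t^{j-j_i}$ lies in $\Lambda_s$, and $|\mu|_s\le s^{-1}|v|_s$. By (i), the remainder $v-\mu e_i\in P$ is zero or has smaller weight than $v$. Repeat this step with the remainder. If we reach zero, then $v$ is in the span of the $e_i$.

Otherwise the remainders have strictly decreasing weights. Only finitely many can have a given norm $\eta$, because $\eta=|a|s^j\le s^j$ bounds $-j$ from below. Their norms lie in $|K^\times|s^{\Z}$, which is a discrete subgroup of $\mathbb R_{>0}$ by \eqref{eq:constants}. Hence the remainders tend to zero, and so do the monomials $\mu$. Summing these monomials in the complete ring $\Lambda_s$ expresses $v$ as $\sum_ic_ie_i$.
\end{proof}

\section{Assembly of the main theorems}\label{sec:assembly}
We now descend from the lifted cover by taking Galois invariants.

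\subsection{An invariant lattice}
Let $M$ be quasi-unipotent of rank $d$ with $b(M)\le b$. Choose $E$ as in Lemma~\ref{lem:different}, and $B_s$ as in Section~\ref{sec:lifting}. The space $V$ of \eqref{eq:V} contains an $\OO_{K'}$-lattice $V^\circ$ stable under $G$ and $\nabla$: take the sum of the images of any lattice under the finitely many nonzero operators $g\nabla^j$. Let $v_1,\ldots,v_d$ be a basis of $V^\circ$, and put
\[
 Q=\bigoplus_{i=1}^dB_sv_i\ \subset\ M_E.
\]
The vectors $x^jv_i$ with $0\le j<\deg f$ form a $\Lambda_s$-basis of $Q$ and, by Lemma~\ref{lem:form}, an $\RR$-basis of $M_E$. Use them to identify $Q$ with $\Lambda_s^m$, so that $|\sum_i\beta_iv_i|_s=\max_i|\beta_i|_s$. By Proposition~\ref{prop:cover}(a)--(c) and the Leibniz rule, $Q$ is stable under $G$ and $\nabla$, and
\begin{equation}\label{eq:operator}
 |\nabla w|_s\le s^{1-n}|w|_s\qquad(w\in Q).
\end{equation}

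Set $P=Q^G$. This is a $\nabla$-stable $\Lambda_s$-submodule of $Q$, and $P[1/p]$ is the image of the idempotent $(\#G)^{-1}\sum_gg$ on $Q[1/p]$. The image of an idempotent commutes with base change, so
\begin{equation}\label{eq:descent}
 P\otimes_{\Lambda_s}C=(Q\otimes_{\Lambda_s}C)^G
 \qquad\text{for every $\Lambda_s[1/p]$-algebra $C$.}
\end{equation}
Taking $C=\RR$ gives $P\otimes_{\Lambda_s}\RR=M_E^G=M$.

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $(e_i)$ be the basis of $P$ given by Proposition~\ref{prop:basis}. It is an $\RR$-basis of $M$, and $\nabla e_j=\sum_i\AM_{ij}e_i$ with $\AM_{ij}\in\Lambda_s$. By \eqref{eq:orthogonal} and \eqref{eq:operator},
\[
 s\,|\AM_{ij}|_s\le|\AM_{ij}|_s|e_i|_s\le|\nabla e_j|_s\le s^{1-n}.
\]
Thus $|t^n\AM|_s\le1$. Now let $s\le\rho<1$, and let $at^j$ be a term of an entry of $t^n\AM$. If $j\ge0$, then $|a|\rho^j\le|a|\le1$. If $j<0$, then $|a|\rho^j\le|a|s^j\le1$. Therefore
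\[
 |\AM|_\rho\le\rho^{-n}\le s^{-n}=p^{n/(2n+1)}<\sqrt p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $C=\mathscr A_{s^{1/p}}$. Extend $\sigma$ to $\RR_E$ by Proposition~\ref{prop:cover}(d), and extend $\Phi$ to $M_E$ as $\Phi\otimes\sigma$. The identity $\nabla\Phi=p\Phi\nabla$ still holds, so $\Phi(V)\subseteq V$. Consequently
\[
 \Phi(Q)\subseteq B_{s^{1/p}}\cdot V\subseteq Q\otimes_{\Lambda_s}C.
\]
Each $\Phi(e_j)$ also lies in $M$, so it is fixed by $G$. By \eqref{eq:descent} it belongs to $P\otimes_{\Lambda_s}C$. In other words, the matrix $\FM$ of $\Phi$ has entries in $C$.

It remains to see that $\Delta=\det\FM$, which is nonzero, is a unit of $C$. The identity $\nabla\Phi=p\Phi\nabla$ reads $\del\FM+\AM\FM=p\FM\sigma(\AM)$, whence
\[
 \del\Delta=\bigl(p\,\sigma(\tr\AM)-\tr\AM\bigr)\Delta.
\]
The factor in parentheses lies in $C$. At a zero of $\Delta$ on $s^{1/p}\le|t|<1$, over an algebraic closure of $K$, the left side would vanish to lower order than the right side. So $\Delta$ has no zero on this annulus, and is a unit of $C$.
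\end{proof}

\subsection{Dependence of the constants}
The module enters the estimates only through the divisibility in Lemma~\ref{lem:different}. Its rank and the degree of $E$ affect the rank of $Q$, on which no estimate depends. The averaging idempotent can have large norm, but it is used only for the algebraic identity \eqref{eq:descent}. Finally, $f$ has coefficients in $W[[t]]$, so the errors in Lemma~\ref{lem:hensel} are divisible by $p$ and not merely by a uniformizer of $K$. This is why the absolute ramification index of $K$ does not appear in $s$.

\begin{thebibliography}{GKU22}
\bibitem[And02]{And02}
Yves Andr\'e, Filtrations de type Hasse--Arf et monodromie $p$-adique, \emph{Inventiones Mathematicae} \textbf{148} (2002), 285--317.

\bibitem[Bel26]{Bel26}
Poornima Belvotagi, Uniform local models of quasi-unipotent $p$-adic differential modules, preprint, 2026. arXiv:2610.36130.

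\bibitem[CVV19]{CVV19}
Xavier Caruso, Tristan Vaccon, and Thibaut Verron, Gr\"obner bases over Tate algebras, \emph{Proceedings of ISSAC 2019}. arXiv:1901.09574.

\bibitem[Col08]{Col08}
Pierre Colmez, Espaces vectoriels de dimension finie et repr\'esentations de de Rham, \emph{Ast\'erisque} \textbf{319} (2008), 117--186.

\bibitem[GKU22]{GKU22}
Thomas Grubb, Kiran S. Kedlaya, and James Upton, A cut-by-curves criterion for overconvergence of $F$-isocrystals, preprint, 2022. arXiv:2202.03604.

\bibitem[Ked04]{Ked04}
Kiran S. Kedlaya, A $p$-adic local monodromy theorem, \emph{Annals of Mathematics} (2) \textbf{160} (2004), 93--184.

\bibitem[Ked05a]{Ked05}
Kiran S. Kedlaya, Local monodromy of $p$-adic differential equations: an overview, \emph{International Journal of Number Theory} \textbf{1} (2005), 109--154. Numbering as in arXiv:math/0501361.

\bibitem[Ked05b]{Ked05b}
Kiran S. Kedlaya, Slope filtrations revisited, \emph{Documenta Mathematica} \textbf{10} (2005), 447--525. arXiv:math/0504204.

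\bibitem[Mat02]{Mat02}
Shigeki Matsuda, Katz correspondence for quasi-unipotent overconvergent isocrystals, \emph{Compositio Mathematica} \textbf{134} (2002), 1--34.

\bibitem[Meb02]{Meb02}
Zoghman Mebkhout, Analogue $p$-adique du th\'eor\`eme de Turrittin et le th\'eor\`eme de la monodromie $p$-adique, \emph{Inventiones Mathematicae} \textbf{148} (2002), 319--351.

\bibitem[Pul07]{Pul07}
Andrea Pulita, Rank one solvable $p$-adic differential equations and finite Abelian characters via Lubin--Tate groups, \emph{Mathematische Annalen} \textbf{337} (2007), 489--555.

\bibitem[Ser79]{Ser79}
Jean-Pierre Serre, \emph{Local Fields}, Graduate Texts in Mathematics, vol.~67, Springer-Verlag, New York, 1979.

\bibitem[Xia10]{Xia10}
Liang Xiao, On ramification filtrations and $p$-adic differential modules, I: the equal characteristic case, \emph{Algebra \& Number Theory} \textbf{4} (2010), 969--1027. arXiv:0801.4962.
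\end{thebibliography}
\end{document}
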